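\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Complex classical trajectories]{Complex classical trajectories of the
Bender--Boettcher Hamiltonian. Broken symmetry and non-closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the $\PT$-symmetric Hamiltonian $p^2+x^2(ix)^{\ep}$ we disprove the
conjecture of Bender and Darg that closed trajectories with broken symmetry
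require a rational $\ep$, and we answer their question on orbits of infinite
period. Both kinds of orbits occur for dense sets of transcendental $\ep$.
In contrast, for a residual set of $\ep$ exactly one trajectory is neither
closed nor a separatrix.
\end{abstract}
\maketitle

\section{Introduction}\label{sc1}

The Hamiltonian
$$
H=p^2+x^2(ix)^{\ep}\qquad(\ep>0)
$$
of Bender and Boettcher \cite{BB} is the basic example of a non-Hermitian system
invariant under $\PT\colon(x,t)\mapsto(-\bar x,-t)$. Its quantum spectrum is
real \cite{DDT}. Bender, Boettcher and Meisinger \cite{BBM} studied the
classical motion, that is, the complex solutions of
\begin{equation}\label{1.1}
\dot x=2p,\qquad \dot p=-(2+\ep)x(ix)^{\ep},\qquad H=1
\end{equation}
for real time $t$, and linked the reality of the spectrum to the observation
that the trajectories are closed. Bender, Chen, Darg and Milton \cite{BCDM}
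found that a trajectory may visit many sheets of the Riemann surface of the
potential, with a period depending erratically on $\ep$. Bender and Darg
\cite{BD} then discovered closed trajectories that are not $\PT$-symmetric
(see also \cite{B}, \cite{BJ}). These works, and the later study \cite{BH}, rest
on numerical integration. They leave the following conjecture and question.

(A) Closed trajectories that are not $\PT$-symmetric occur only for special
rational values of $\ep$ \cite[Abstract and Section III]{BD}.

(B) Is there an $\ep>0$ for which a particle released from a turning point moves
for ever without meeting a turning point again, so that its period is infinite?
This was suggested in \cite{BCDM} and is stated as unknown in
\cite[Section IV]{BD}.

In this paper we show that (A) is false and that the answer to (B) is yes. In
each case the exponents $\ep$ in question are dense in $(0,\infty)$. The orbits
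of infinite period that we obtain are bounded, and lie in a two-dimensional
region containing no closed trajectory at all. We also prove that the accepted
picture is correct for most $\ep$. Closed trajectories are $\PT$-symmetric for
all but countably many $\ep$, and for a residual set of $\ep$ all trajectories
are closed except the separatrices and one other.

The time integral identifies \eqref{1.1} with the billiard in a right triangle,
in the direction perpendicular to the hypotenuse. Almost every perpendicular
orbit in a right triangle is periodic by Cipra, Hanson and Kolan \cite{CHK}.
Troubetzkoy \cite{T1}, \cite{T2} studied the uniqueness of the escaping orbit by
counting beams, and the count in Proposition \ref{prop4.2} is his. Slipantschuk,
Bandtlow and Just \cite{SBJ} constructed non-periodic, non-dense orbits in a
one-parameter family of isosceles triangles by means of induced maps, and the
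reduction in Example \ref{exa7.2} is of that kind. In our problem the direction
is prescribed and the whole range of angles has to be covered. We therefore
construct suitable segments in other directions, and turn them into
trajectories by moving them to distant sheets and solving an equation for the
real part of their period. Closed orbits are excluded by reducing periods
modulo $2$.

Section \ref{sc2} contains the statements. Section \ref{sc3} describes the flat
structure and its periods. In Section \ref{sc4} we examine the trajectories
crossing the axis of symmetry, and in Section \ref{sc5} we use them to construct
two segments with asymmetric periods. The theorems are proved in Section
\ref{sc6}. The arithmetic of the period equation and two explicit examples are
deferred to Section \ref{sc7}.

The notation below is fixed once and for all.

(1) $N=2+\ep$, $\alpha=\pi/N\in(0,\pi/2)$, $u=e^{2i\alpha}$ and
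$c_k=\re u^k=\cos2k\alpha$.

(2) $X$ is an indeterminate, and $\equiv$ denotes congruence modulo $2$ in
$\Z[X,X^{-1}]$.

\section{Results}\label{sc2}

We put $s=\log(ix)$ and consider the motion in the $s$-plane $\cS=\mathbb C$,
which for irrational $\ep$ is the Riemann surface of the potential. By
\eqref{1.1},
\begin{equation}\label{2.1}
\dot s^2=-4e^{-2s}(1+e^{Ns}).
\end{equation}
A \emph{trajectory} is the curve traced in $\cS$ by a maximal solution. A change
of the sign of $p$ reverses time, so each point of $\cS$ lies on exactly one
trajectory. The \emph{turning points} are
$$
T_k=(2k+1)i\alpha\qquad(k\in\Z),
$$
numbered as in \cite{BD}. A particle arriving at $T_k$ retraces its path. A
trajectory is \emph{closed} if the motion is periodic, which includes
oscillation between two turning points. It is a \emph{separatrix} if $x$ tends
to $0$ or $\infty$ in finite time, in at least one direction of time. There are
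countably many separatrices (Section \ref{ssc3.1}).

Let $\ell_k$ be the line $\im s=2k\alpha$. The symmetry $\PT$ acts by
$s\mapsto\bar s$. Its axis $\ell_0$ is the negative imaginary $x$-axis of the
principal sheet. By \eqref{2.1} trajectories cross $\ell_0$ at right angles.
Hence a trajectory is $\PT$-symmetric if and only if it meets $\ell_0$.

\subsection{Exceptional exponents}

The first theorem disproves (A), and the second answers (B).

\begin{thm}\label{thm2.1}
Every open interval in $(0,\infty)$ contains a transcendental number $\ep$ for
which \eqref{1.1} has closed trajectories that are not $\PT$-symmetric. Such
trajectories fill a neighbourhood of one that oscillates between two turning
points.
\end{thm}

\begin{thm}\label{thm2.2}
Every open interval in $(0,\infty)$ contains a transcendental number $\ep$ for
which there is a domain $D\subset\cS$, invariant under the motion, with the
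following properties.

$(1)$ $|x|$ and $\arg x$ are bounded on $D$, and $D$ contains at least three
turning points.

$(2)$ No trajectory in $D$ is closed, and no trajectory issuing from a turning
point in $D$ is a separatrix.

$(3)$ Apart from finitely many separatrices, every trajectory in $D$ is dense in
some open subset of $D$.
\end{thm}

\begin{rem}\label{rem2.1}
Section \ref{ssc7.2} gives two transcendental exponents that can be checked
directly. For $\ep\approx5.5630$, determined by
$\cos9\alpha+\cos11\alpha=2\cos5\alpha$, a particle oscillates between $T_4$ and
$T_5$ without meeting $\ell_0$. For $\ep\approx1.4788$, determined by
$\cos13\alpha+\cos19\alpha=\cos15\alpha$, the trajectory issuing from $T_6$ has
infinite period.
\end{rem}

\subsection{Generic exponents}

Let us call $\ep$ \emph{generic} if $\cos(2\pi/(2+\ep))$ is transcendental, or
equivalently if $u$ is. All but countably many $\ep$ are generic, and a generic
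$\ep$ is irrational. The Gelfond--Schneider theorem \cite[Chapter 2]{Baker}
implies that $e^{i\pi\beta}$ is transcendental for algebraic irrational $\beta$.
Thus every algebraic irrational $\ep$ is generic.

\begin{thm}\label{thm2.3}
Suppose that $\ep$ is generic.

$(1)$ A trajectory on which $\arg x$ is bounded is either a separatrix or closed
and $\PT$-symmetric.

$(2)$ With at most one exception, a trajectory meeting $\ell_0$ is closed or a
separatrix. The points of $\ell_0$ on closed trajectories form infinitely many
disjoint open intervals. For each interval there is $k\ge0$ such that it is
crossed by a trajectory joining $T_k$ to $T_{-1-k}$.
\end{thm}

\begin{thm}\label{thm2.4}
There is a dense $G_\delta$ set $\cG\subset(0,\infty)$ of generic exponents such
that, for $\ep\in\cG$, every $T_k$ is joined to $T_{-1-k}$ by a trajectory, and
exactly one trajectory in $\cS$ is neither closed nor a separatrix.
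\end{thm}

\begin{rem}\label{rem2.2}
By Theorem \ref{thm2.3} (1), the phenomena of Theorems \ref{thm2.1} and
\ref{thm2.2} occur for only countably many $\ep$, and for no algebraic
irrational $\ep$. In \cite[Section 3]{BH} it is reported, for irrational
$\ep<2$, that finitely many families of closed trajectories cover $\ell_0$. By
Theorem \ref{thm2.3} (2) this fails for every generic $\ep$.
\end{rem}

\begin{rem}\label{rem2.3}
We do not know whether the conclusion of Theorem \ref{thm2.4} holds for almost
every $\ep$. Nor do we classify the rational $\ep$ with broken symmetry.
\end{rem}

\section{Basic facts}\label{sc3}

\subsection{Flat structure}\label{ssc3.1}

Set $z=ix=e^s$ and
$$
dw=\frac1\rho\,\frac{dz}{\sqrt{1+z^N}},\qquad
\rho=\int_0^\infty\frac{dz}{\sqrt{1+z^N}}.
$$
Lengths and straight lines in $\cS$ will refer to the coordinate $w$, which is
defined up to $w\mapsto\pm w+\mathrm{const}$. By \eqref{2.1},
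$\dot w=\pm2i/\rho$. Thus the trajectories are the \emph{vertical} lines
$\re w=\mathrm{const}$, traversed at constant speed. Let $\Delta_k$ be the closed
strip between $\ell_k$ and $\ell_{k+1}$, and call the ray $T_k+[0,\infty)$ in
the $s$-plane its \emph{base}.

\begin{prop}\label{prop3.1}
A branch of $w$ maps $\Delta_k$, slit along its base, onto the triangle with
corners $0$, $u^k$, $u^{k+1}$, the corners being removed. The lines $\ell_k$ and
$\ell_{k+1}$ go to the sides $(0,u^k)$ and $(0,u^{k+1})$, and $T_k$ goes to
$\frac12(1+u)u^k$. The banks of the slit go to the two halves of the third side,
and are identified by
$$
r_k(w)=(1+u)u^k-w.
$$
\end{prop}

\begin{proof}
In the variable $z^N$, the integral $\int_0^z dw$ is a Schwarz--Christoffel map.
It takes the sector $0\le\arg z\le\alpha$ onto a triangle with angles $\alpha$,
$\pi/2$ and $\pi/2-\alpha$ at the images of $z=0$, $e^{i\alpha}$ and $\infty$.
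These images are $0$, $e^{i\alpha}\cos\alpha=\frac12(1+u)$ and $1$. Reflection
in the segment $[0,e^{i\alpha}]$ gives the assertion for $k=0$. The substitution
$s\mapsto s+2ki\alpha$ multiplies $dw$ by $u^k$, which gives the general case.
\end{proof}

These branches will be called the \emph{standard coordinates}. A trajectory
keeps the value of $\re w$ when it crosses a line $\ell_k$. When it crosses the
base of $\Delta_k$, this value changes from $\xi$ to $c_k+c_{k+1}-\xi$. The
reflections in the lines $\im s\in\alpha\Z$ fold $\cS$ onto the right triangle
of the proof. The folding preserves lengths and takes trajectories to billiard
orbits.

The metric completion of $\cS$ adds two points $x=0$ and $x=\infty$, which we
call the \emph{vertices} $0$ and $\infty$. Near either of them $\cS$ is
isometric to the universal cover of a punctured disc. Hence a trajectory
continues for ever unless it runs into a vertex, and a piece of finite length
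meets only finitely many $\Delta_k$. Only finitely many vertical rays issue from
the corners of each triangle, so there are countably many separatrices.

\subsection{Periods}

A \emph{connection} is a straight segment of any direction whose ends are
vertices or turning points and which has no such point in its interior. A
\emph{loop} is a connection with both ends at the vertex $0$.

Let a straight segment $\gamma$ start at the point with standard coordinate $A$,
cross the bases of $\Delta_{j_1},\dots,\Delta_{j_r}$ in this order, and end at
the point with standard coordinate $B$. Its \emph{period} is
\begin{equation}\label{3.1}
\int_\gamma dw=r_{j_1}\circ\dots\circ r_{j_r}(B)-A
=(1+u)\sum_{l=1}^r(-1)^{l-1}u^{j_l}+(-1)^rB-A.
\end{equation}
For a connection, each of $A$ and $B$ has one of the forms $0$, $u^k$,
$\frac12(1+u)u^k$. On replacing $u$ by $X$ in \eqref{3.1} we get a Laurent
polynomial $P_\gamma(X)$ with rational coefficients. It is non-zero, because
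$|P_\gamma(u)|$ is the length of $\gamma$. If $\gamma$ lies in
$\Delta_m\cup\dots\cup\Delta_{n-1}$, its exponents lie in $[m,n]$. A closed
trajectory avoiding the turning points has $A=B$ and $r$ even, so $P_\gamma$ is
defined for it as well.

Suppose that $\gamma$ has no end at $\infty$. We define
$G_\gamma\in\Z[X,X^{-1}]$ by $2P_\gamma=(1+X)G_\gamma$ if $\gamma$ has an end at
a turning point, and by $P_\gamma=(1+X)G_\gamma$ otherwise. Then $\gamma$ is
vertical if and only if $\re P_\gamma(u)=0$, that is,
\begin{equation}\label{3.2}
u\,G_\gamma(u)+G_\gamma(u^{-1})=0.
\end{equation}

A vertical loop is a simple arc contained in a half-strip $\re s\le C$,
$C'\le\im s\le C''$, and $\re s\to-\infty$ at both ends. It divides $\cS$ into
two domains. One of them lies in the half-strip, and we say that the loop
\emph{encloses} it.

\begin{lem}\label{lem3.2}
$(1)$ If $\gamma$ joins $T_a$ to the vertex $0$, then $G_\gamma\equiv X^a$. If
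it joins $T_a$ to $T_b$, then $G_\gamma\equiv X^a+X^b$.

$(2)$ If $\gamma$ is a vertical loop enclosing $D$, then
$G_\gamma\equiv\sum_{T_j\in D}X^j$.

$(3)$ If $\gamma$ is a closed trajectory avoiding the turning points, then
$G_\gamma\equiv X^a+X^b$ for some $a\ne b$.
\end{lem}

\begin{proof}
Assertion (1) is read off from \eqref{3.1}. In (2), the base of $\Delta_j$
starts at $T_j$ and eventually lies outside $D$. Thus $\gamma$ crosses it an odd
number of times exactly when $T_j\in D$. The same argument applies to the Jordan
curve in (3). Along this curve the tangent $\dot s$ turns once. By \eqref{2.1}
and the argument principle, the curve encloses exactly two turning points.
\end{proof}

\begin{lem}\label{lem3.3}
Let $\gamma\subset\Delta_m\cup\dots\cup\Delta_{n-1}$ be a connection for
$\ep=\ep_0$ with no end at $\infty$. There is a neighbourhood of $\ep_0$ such
that, for every $\ep$ in it and every $k\in\Z$, the set
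$\Delta_{m+k}\cup\dots\cup\Delta_{n+k-1}$ contains a connection $\gamma_k$ with
ends of the same kinds and with $G_{\gamma_k}=X^kG_\gamma$.
\end{lem}

\begin{proof}
The lines $\ell_j$ and the bases all end at $\infty$, so $\gamma$ is not
contained in any of them. It crosses them transversally and away from the
turning points. Lay out in the $w$-plane the finite chain of triangles that
$\gamma$ passes through. The chain depends continuously on $\alpha$. For $\ep$
near $\ep_0$, the segment between the corresponding end points therefore crosses
the same sides in the same way. This gives $\gamma_0$, and $\gamma_k$ is its
image under $s\mapsto s+2ki\alpha$.
\end{proof}

\subsection{Trajectories on finitely many sheets}\label{ssc3.3}

We use the following classical decomposition (\cite[\S\S9--11]{Strebel},
\cite[Section 1]{MT}).

\begin{prop}\label{prop3.4}
Consider a meromorphic quadratic differential with at most simple poles on a
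compact Riemann surface, and a non-empty finite set $\Sigma$ containing its
zeros and poles. After the removal of $\Sigma$ and of the vertical segments with
both ends in $\Sigma$, there remain finitely many domains. Each of them is
either an annulus swept out by closed vertical curves, or a domain in which
every infinite vertical ray is dense.
\end{prop}

To apply it to $\Delta_m\cup\dots\cup\Delta_{n-1}$, we glue each of the boundary
sides $\ell_m$ and $\ell_n$ to itself by the half-turn about its midpoint, and
fill in the vertices. The result is a compact surface carrying $dw^2$. For
$\Sigma$ we take the vertices, the turning points and the two midpoints.

Let $\Omega_n$ denote the open strip $0<\im s<2n\alpha$.

\begin{lem}\label{lem3.5}
Suppose that $\Omega_n$ contains no vertical connection. Then a particle
starting in $\Omega_n$ reaches $\ell_0\cup\ell_n$ or a vertex in finite time.
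\end{lem}

\begin{proof}
Suppose that it stays in $\Omega_n$ for ever. It meets a turning point at most
once, so its path eventually lies in one domain $U$ of Proposition
\ref{prop3.4}. Let $\ell$ be $\ell_0$ or $\ell_n$, and assume that $\ell$ is not
vertical. This always holds for $\ell_0$. No trajectory in $U$ crosses $\ell$.
For a domain of the second kind this follows from density, and for an annulus
from the local constancy of the number of crossings. Consequently $\overline U$
does not meet $\ell$ either.

A boundary point of $U$ in $\Omega_n$, other than a turning point, lies on one
of the removed segments. This segment is contained in $\overline U$, and is
therefore a vertical connection in $\Omega_n$. As there are none, $\overline U$
contains all of $\Omega_n$. It then contains $\ell_0$, a contradiction.
\end{proof}

\section{Trajectories crossing the axis}\label{sc4}

\begin{prop}\label{prop4.1}
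The strip $\Omega_n$ contains no vertical connection in each of the following
cases\/$:$

$(1)$ $\ep$ is generic and $n\ge1$ is arbitrary\/$;$

$(2)$ $n$ is a power of $2$ and $\alpha=\pi q/(4n)$ with $q$ odd.
\end{prop}

\begin{proof}
Let $\gamma$ be such a connection and write $P_\gamma=\sum_{k=0}^na_kX^k\ne0$.
Then $\sum a_kc_k=0$. Since $c_k$ is a polynomial of degree $k$ in $c_1$ with
integer coefficients, this is impossible in case (1).

In case (2), $u$ is a primitive root of unity of order $4n$, so $c_1$ has degree
$n$, and $c_n=0$. Hence $P_\gamma=a_nX^n$. If $\gamma$ had no end at $\infty$,
we should have $P_\gamma(-1)=0$. If it had no end at $0$, we should have
$P_\gamma(1)=0$, because at $u=1$ both $A$ and $B$ in \eqref{3.1} become the
common fixed point $1$ of all $r_j$. Thus $\gamma$ joins $0$ and $\infty$, and
the same substitution gives $a_n=\pm1$. So $\gamma$ has length $1$. Its image in
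the right triangle joins the ends of the hypotenuse, which also has length $1$.
Therefore $\gamma$ is one of the lines $\ell_k$ with $0<k<n$. None of these is
vertical.
\end{proof}

Let $\ep$ be generic. For $k\ge0$ the numbers $0$, $c_k$, $c_{k+1}$ are
distinct, so exactly one vertical ray enters the triangle $\Delta_k$ from a
corner. Thus $n$ rays issue from the vertices into $\Omega_n$. The number of
those issuing from $0$ is
\begin{equation}\label{4.1}
\nu_n=\#\{j\ge0\mid(j+\tfrac12)\pi<2n\alpha\}=2n\alpha/\pi+O(1).
\end{equation}
By Lemma \ref{lem3.5} and Proposition \ref{prop4.1}, the rays avoid the turning
points and reach $\ell_0\cup\ell_n$. They do so at $n$ distinct \emph{division
points}, which cut $\ell_0\cup\ell_n$ into $n+2$ open intervals. The \emph{type}
of a division point $\xi$ is the vertex from which its ray issues, and
$\lambda(\xi)$ is the length of the ray. An end of $\ell_0$ or $\ell_n$ is its
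own type and has $\lambda=0$. We identify $\ell_0$ with $(0,1)$ by means of $w$.

\begin{prop}\label{prop4.2}
Suppose that $\ep$ is generic. The $n+2$ intervals can be labelled
$J_0,\dots,J_{n-1},B_n,B_n'$ in such a way that the following hold.

$(1)$ A trajectory entering $\Omega_n$ at a point of $J_k$ leaves it at the
point symmetric with respect to the midpoint of $J_k$. It meets a turning point
on the way only if it enters at the midpoint, and then it meets $T_k$.

$(2)$ The ends $\xi'$, $\xi''$ of $J_k$ have the same type. The arcs described
in $(1)$ all have length $\lambda(\xi')+\lambda(\xi'')$.

$(3)$ $B_n\subset\ell_0$ and $B_n'\subset\ell_n$. Trajectories entering through
$B_n$ leave through $B_n'$, and $|B_n|\le|c_n|$.
\end{prop}

\begin{proof}
The count follows \cite{T1}. A trajectory entering $\Omega_n$ at a point $\xi$
that is not a division point cannot end at a vertex before leaving. By Lemma
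\ref{lem3.5} it leaves at some point $\Theta(\xi)$. The map $\Theta$ is an
involution by reversibility. It is continuous, because the flow \eqref{1.1} is
regular, also at the turning points, and is transversal to $\ell_0\cup\ell_n$.
Hence $\Theta$ permutes the $n+2$ intervals. It preserves $|d\re w|$.

We have $\Theta(\xi)=\xi$ exactly when the particle retraces its path, that is,
when it meets a turning point. The trajectories issuing from
$T_0,\dots,T_{n-1}$ all reach $\ell_0\cup\ell_n$, so $\Theta$ has exactly $n$
fixed points. On an invariant interval $\Theta$ is therefore not the identity,
and must be the reflection in the midpoint. Thus exactly $n$ intervals are
invariant, which proves (1), and the other two are interchanged.

The length of the arc from $\xi$ to $\Theta(\xi)$ is an affine function of
$\xi\in J_k$, since the boundary sides are straight. It is invariant under
$\Theta$, hence equal to a constant $L$. Let $\xi\to\xi'$. Along a subsequence
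the arcs, parametrised by length, converge to a path from $\xi'$ to $\xi''$. This
path is vertical away from the vertices. It does not touch $\ell_0\cup\ell_n$ at
an intermediate time, by transversality. It does not stay at a vertex, because a
straight line crosses a disc of radius $r$ in length at most $2r$. It is at the
type of $\xi'$ at time $\lambda(\xi')$, and at the type of $\xi''$ at time
$L-\lambda(\xi'')$. If these times were different, the path would contain a
vertical connection in $\Omega_n$. This proves (2).

The two ends of $\ell_0$ have different types, so by (2) some interval on
$\ell_0$ is not invariant. The same is true of $\ell_n$. Finally, $\re w$ varies
by $|c_n|$ along $\ell_n$, and (3) follows.
\end{proof}

An interval $J_k$ lying on $\ell_0$ does not change when $n$ increases, and
$B_{n+1}\subset B_n$. The intervals $J_k$ between $0$ and $B_n$ have ends of
type $0$, and those beyond $B_n$ have ends of type $\infty$.

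Consider the following condition on $\ep$.

\smallskip
$(\mathrm P_n)$ For $0\le k<n$, the trajectory issuing from $T_k$ reaches
$\ell_0$ without having met $\ell_n$.
\smallskip

For generic $\ep$ it means that all $J_k$ lie on $\ell_0$. Then $B_n'=\ell_n$,
and exactly $\nu_n$ of the intervals $J_0,\dots,J_{n-1}$ are of type $0$.

\begin{prop}\label{prop4.3}
The set $\cG$ of generic $\ep$ satisfying $(\mathrm P_n)$ for infinitely many
$n$ is a dense $G_\delta$ subset of $(0,\infty)$.
\end{prop}

\begin{proof}
Condition $(\mathrm P_n)$ is open, by continuous dependence on $\ep$ and
transversality to $\ell_0$. In case (2) of Proposition \ref{prop4.1} the line
$\ell_n$ is itself a trajectory and cannot be reached from $\Omega_n$. Lemma
\ref{lem3.5} then shows that $(\mathrm P_n)$ holds. So for every $n_0$ the set
of $\ep$ satisfying $(\mathrm P_n)$ for some $n\ge n_0$ is open and dense. The
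non-generic $\ep$ form a countable set, and Baire's theorem applies.
\end{proof}

\section{Connections with asymmetric periods}\label{sc5}

In this section $\ep\in\cG$ is fixed.

\subsection{Unfolding}

By \eqref{4.1} there are infinitely many intervals of type $0$ on $\ell_0$. We
list them in order as
$$
J_{k_m}=(b_{m-1},b_m)\quad(m\ge1),\qquad 0=b_0<b_1<b_2<\cdots,
$$
and put $\lambda_m=\lambda(b_m)$ and $L_m=\lambda_{m-1}+\lambda_m$. Note that
$\lambda_0=0$, that $\lambda_m>0$ for $m\ge1$, and that
\begin{equation}\label{5.1}
\#\{m\mid k_m<n\}=\nu_n\quad\text{whenever $(\mathrm P_n)$ holds.}
\end{equation}

Let $\Phi(\xi+i\eta)$ be the point of $\cS$ reached from $\xi\in\ell_0$ after
travelling the signed length $\eta$ along the trajectory, the positive direction
pointing into $\Delta_0$. By Proposition \ref{prop4.2} and the symmetry in
$\ell_0$, the trajectories through $J_{k_m}$ are closed and return to $\ell_0$
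after each length $L_m$. Thus $\Phi(\zeta)$ is defined on the strips and the
windows
$$
\Pi_m=\{b_{m-1}<\re\zeta<b_m\},\qquad
W_m=\{b_m+i\eta\mid|\eta|<\lambda_m\}\qquad(m\ge1).
$$
Since $w$ is a constant multiple of complex time, $\Phi$ is the analytic
continuation of the inverse of $w$. It takes straight segments to straight
segments with the same period, up to sign. It has the following properties.

(i) The points sent to turning points are $\omega_m+ijL_m$ $(m\ge1,\ j\in\Z)$,
where $\omega_m=\frac12(b_{m-1}+b_m+iL_m)$. In particular
$\Phi(\omega_m)=T_{k_m}$.

(ii) At the ends $\zeta_m=b_m+i\lambda_m$ and $\overline{\zeta_m}$ of $W_m$, the
map $\Phi$ tends to the vertex $0$.

(iii) $\Phi(\Pi_m\cup W_m)$ lies in finitely many $\Delta_k$.

\subsection{A connection between turning points}

\begin{prop}\label{prop5.1}
There is a connection $\gamma$ between two turning points such that
$G_\gamma(X)/G_\gamma(X^{-1})$ is not of the form $\pm X^c$.
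\end{prop}

\begin{proof}
Consider the segment from $\omega_1+ij_1L_1$ to $\omega_2+ij_2L_2$. When $j_1$
increases by $1$, the point where it meets the line $\re\zeta=b_1$ moves up by a
fixed positive amount less than $L_1=\lambda_1$. For each $j_2$ we can therefore
choose $j_1$ so that the segment passes through $W_1$. Its image under $\Phi$ is
a connection between two turning points. As $j_2\to\infty$ the slope tends to
infinity, so these connections have infinitely many directions.

By (iii) the exponents of all their polynomials $G_\gamma$ lie in one bounded
interval. If $G_\gamma(X)/G_\gamma(X^{-1})=\pm X^c$, then $c$ is bounded and
$P_\gamma(u)/\overline{P_\gamma(u)}=\pm u^{c+1}$. This allows only finitely many
directions.
\end{proof}

\subsection{A loop}

We say that $G\in\Z[X,X^{-1}]$ is \emph{symmetric modulo} $2$ if
$G(X)\equiv X^cG(X^{-1})$ for some $c\in\Z$. This means that the set of
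exponents with odd coefficient is invariant under a reflection of $\Z$.

\begin{prop}\label{prop5.2}
There is a loop $\sigma$ such that $G_\sigma$ is not symmetric modulo $2$.
\end{prop}

\begin{proof}
For $m\ge1$ consider the open segment from $\overline{\zeta_m}$ to
$\zeta_{m+1}$. It lies in $\Pi_{m+1}$, and crosses the middle line of this strip
at height $\frac12(\lambda_{m+1}-\lambda_m)$. This is less than
$\frac12L_{m+1}$ in modulus. By (i) and (ii), the image of the segment is a loop
$\sigma_m$.

Let us compute $G_{\sigma_m}$ modulo $2$. Formula \eqref{3.1}, applied to the
trajectory from the midpoint of $J_{k_m}$ to $T_{k_m}$, gives
$$
2\omega_m=(1+u)f_m(u),\qquad f_m\in\Z[X],\quad f_m\equiv X^{k_m}.
$$
With $\zeta_0=0$ we have $\zeta_{m-1}+\zeta_m=2\omega_m$. By induction,
$$
\zeta_m=(1+u)g_m(u),\qquad g_m\in\Z[X],\quad
g_m\equiv X^{k_1}+\dots+X^{k_m}.
$$
The period of $\sigma_m$ is $\pm(\zeta_{m+1}-\overline{\zeta_m})$. Since $u$ is
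transcendental, it follows that
$$
G_{\sigma_m}=\pm\bigl(g_{m+1}(X)-X^{-1}g_m(X^{-1})\bigr)
\equiv\sum_{l=1}^{m+1}X^{k_l}+\sum_{l=1}^{m}X^{-1-k_l}.
$$

Suppose that all $G_{\sigma_m}$ are symmetric modulo $2$. Put $a_l=2k_l+1$, so
that the $a_l$ are distinct positive integers. Then every set
$$
E_m=\{\pm a_1,\dots,\pm a_m,\,a_{m+1}\}
$$
is symmetric about its mean $d_m=a_{m+1}/(2m+1)>0$. Let
$M_m=\max_{l\le m}a_l$. The least element of $E_m$ is $-M_m$, so the greatest is
$M_m+2d_m$. This exceeds $M_m$ and must be $a_{m+1}$. Hence
$$
M_m=(2m-1)d_m,\qquad M_{m+1}=a_{m+1}=(2m+1)d_m .
$$
Comparing consecutive values of $m$, we find $d_m=a_1$ and $a_m=(2m-1)a_1$ for
all $m$. The left-hand side of \eqref{5.1} is then $n/a_1+O(1)$. As
$(\mathrm P_n)$ holds for infinitely many $n$, \eqref{4.1} yields
$2\alpha/\pi=1/a_1$. This contradicts the irrationality of $\ep$.
\end{proof}

\section{Proofs of the theorems}\label{sc6}

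\subsection{Proofs of Theorems \ref{thm2.3} and \ref{thm2.4}}

Let $\ep$ be generic. Take a trajectory with bounded $\im s$ that is not a
separatrix. If it missed $\ell_0$, then it or its mirror image would stay in
some $\Omega_n$, contrary to Lemma \ref{lem3.5} and Proposition \ref{prop4.1}.
So it meets $\ell_0$. For large $n$ the point of intersection is not in $B_n$,
and it is not a division point. It thus lies in some $J_k$. The trajectory
returns to $\ell_0$ and is closed by symmetry. This proves Theorem
\ref{thm2.3} (1).

Since $\alpha/\pi$ is irrational, $\inf_n|c_n|=0$. The nested intervals
$\overline{B_n}$ therefore shrink to a point $\xi_*\in[0,1]$. Every other point
of $\ell_0$ is a division point or lies in some $J_k$. Each $B_n$ has positive
length, so infinitely many $J_k$ lie on $\ell_0$. By the previous paragraph,
their union is the set of points of $\ell_0$ on closed trajectories. The
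trajectory through the midpoint of $J_k$ joins $T_k$ to
$\overline{T_k}=T_{-1-k}$. This proves Theorem \ref{thm2.3} (2).

Now let $\ep\in\cG$. Every $J_k$ eventually lies on $\ell_0$, so every $T_k$ is
joined to $T_{-1-k}$. Take a trajectory that is not a separatrix. By symmetry we
may assume that it meets some $\Omega_n$ for which $(\mathrm P_n)$ holds. It
then contains an arc joining two points $\xi$, $\Theta(\xi)$ of
$\ell_0\cup\ell_n$. As $\ell_n=B_n'$, one of them lies on $\ell_0$. Hence the
trajectory is closed unless it passes through $\xi_*$.

Both $\nu_n$ and $n-\nu_n$ tend to infinity. So both ends of $B_n$ move
infinitely often, and $\xi_*$ belongs to every $B_n$. The trajectory through
$\xi_*$ reaches all the lines $\ell_n$ in one direction and all $\ell_{-n}$ in
the other. It is neither closed nor a separatrix. With Proposition
\ref{prop4.3} this proves Theorem \ref{thm2.4}. \qed

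\subsection{Proof of Theorem \ref{thm2.1}}

Choose $\ep_0\in\cG$ in the given interval, let $\gamma$ be as in Proposition
\ref{prop5.1}, and write $G=G_\gamma$. For $\ep$ near $\ep_0$, Lemma
\ref{lem3.3} provides connections $\gamma_k$, which lie in $\im s>0$ for all
sufficiently large $k$. By \eqref{3.2}, $\gamma_k$ is vertical if the
\emph{period equation}
\begin{equation}\label{6.1}
u^{2k}R(u)=1,\qquad R(X)=-\frac{X\,G(X)}{G(X^{-1})},
\end{equation}
holds. The function $R$ satisfies the hypotheses of Proposition \ref{prop7.1}
below. Hence \eqref{6.1} has a solution with $k$ arbitrarily large and $\ep$
transcendental and arbitrarily close to $\ep_0$.

For this $\ep$ a particle oscillates along $\gamma_k$ between two turning points
and does not meet $\ell_0$. A neighbourhood of $\gamma_k$ is a thin vertical
rectangle whose top and bottom sides are folded at their midpoints. All
trajectories in it are closed and miss $\ell_0$. \qed

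\subsection{Proof of Theorem \ref{thm2.2}}

Choose $\ep_0\in\cG$ in the given interval, and let
$\sigma\subset\Delta_m\cup\dots\cup\Delta_{n-1}$ be the loop of Proposition
\ref{prop5.2}. Since $G=G_\sigma$ is not symmetric modulo $2$, the function $R$
in \eqref{6.1} is not of the form $\pm X^c$. By Lemma \ref{lem3.3} and
Proposition \ref{prop7.1} we can find an integer $k$ and a transcendental $\ep$
near $\ep_0$ with the following two properties. There is a vertical loop in
$\Delta_{m+k}\cup\dots\cup\Delta_{n+k-1}$ with polynomial $\tilde G=X^kG$, and
$u$ is algebraic of degree greater than $2(n-m)$.

Let $D$ be the domain enclosed by this loop. It is invariant, because its
boundary is a trajectory. It lies in the same union of strips, and $\re s$ is
bounded above on it. Every set of at most two integers is symmetric, so $D$
contains at least three turning points by Lemma \ref{lem3.2} (2). This proves
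(1).

Suppose that (2) fails. Then $D$ contains a vertical curve $\gamma$ of one of
three kinds: a connection from a turning point to the vertex $0$, a connection
between two turning points, or a closed trajectory avoiding the turning points.
In the second case the two turning points are distinct, since only one vertical
ray issues from each. Put $K=G_\gamma$. In all cases Lemma \ref{lem3.2} shows
that
\begin{equation}\label{6.2}
K\not\equiv0,\qquad K(X)\equiv X^cK(X^{-1})\quad\text{for some }c\in\Z.
\end{equation}
Both $K$ and $\tilde G$ satisfy \eqref{3.2}. Hence
$$
K(X)\tilde G(X^{-1})-K(X^{-1})\tilde G(X)
$$
vanishes at $X=u$. The exponents of $K$ and $\tilde G$ lie in $[m+k,n+k]$,
however long $\gamma$ may be. Those of the last expression therefore lie in
$[m-n,n-m]$. By the choice of the degree of $u$, the expression vanishes
identically. We reduce it modulo $2$ and cancel $K(X^{-1})$ by means of
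\eqref{6.2}, which is allowed because $\mathbb F_2[X,X^{-1}]$ is an integral
domain. The result is $\tilde G(X)\equiv X^c\tilde G(X^{-1})$, contrary to the
choice of $\sigma$. This proves (2).

Only finitely many vertical rays issue from the vertices into $D$. Any other
trajectory in $D$ contains an infinite ray that avoids the turning points and is
not closed. Apply Proposition \ref{prop3.4}, as in Section \ref{ssc3.3}, to a
finite union of strips containing $\overline D$ in its interior. The ray lies in
a domain of the second kind and is dense in it, which gives (3). \qed

\begin{rem}\label{rem6.1}
The same proof works for the direction $1+u$ in place of the vertical one.
Condition \eqref{3.2} becomes $G_\gamma(u)=G_\gamma(u^{-1})$, and one takes
$R=G(X)/G(X^{-1})$. This direction is perpendicular to the leg opposite the
angle $\alpha$. So for a dense set of irrational right triangles, the invariant
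surface of that direction carries uncountably many non-singular, non-periodic
billiard orbits. This is at variance with \cite[Theorem 3]{T1}, which allows
only one such orbit for every irrational triangle with smaller angle in
$(\pi/6,\pi/4)$. No statement of \cite{T1} or \cite{T2} is used in our proofs.
\end{rem}

\section{The period equation}\label{sc7}

\subsection{Arithmetic of the solutions}

Let $h$ be the absolute logarithmic height. We need two standard theorems. By
Northcott's theorem \cite[Theorem 1.6.8]{BG}, there are only finitely many
algebraic numbers of bounded degree and bounded height. By the theorem of Ihara,
Serre and Tate \cite{Lang}, an irreducible curve in $(\mathbb C^*)^2$ containing
infinitely many points whose coordinates are roots of unity satisfies an
equation $X^aY^b=\mathrm{const}$ with $(a,b)\in\Z^2\setminus\{0\}$.

\begin{prop}\label{prop7.1}
Let $R\in\mathbb Q(X)$ satisfy $R(X)R(X^{-1})=1$, and suppose that $R$ is not of
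the form $\pm X^c$. Let an open interval $I\subset(0,\pi/2)$ and numbers $k_0$,
$d_0$ be given. Then there are $\alpha\in I$ and an integer $k>k_0$ such that
$u^{2k}R(u)=1$, the number $u$ is algebraic of degree greater than $d_0$, and
$\ep=\pi/\alpha-2$ is transcendental.
\end{prop}

\begin{proof}
There is $C>0$ such that $h(R(y))\le C(h(y)+1)$ for all algebraic $y$ other than
the poles of $R$. Let $I_0$ be the set of $\alpha\in I$ for which
$u^{2k}R(u)=1$ with some $k>\max(k_0,C)$.

We have $|R|=1$ on the unit circle, so $R(u)=e^{i\theta(\alpha)}$ with a
continuous real function $\theta$. On any closed subinterval of $I$, the
increment of $4k\alpha+\theta(\alpha)$ exceeds $2\pi$ for large $k$. Thus $I_0$
is dense in $I$, and in particular infinite.

For $\alpha\in I_0$ the number $u$ is algebraic, because $X^{2k}R(X)\ne1$. From
$2k\,h(u)=h(R(u))\le C(h(u)+1)$ we get $h(u)\le1$. By Northcott's theorem, $u$
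has degree at most $d_0$ for only finitely many $\alpha\in I_0$.

If $u$ is a root of unity, then so are both coordinates of the point
$(u,u^{-2k})$ on the curve $Y=R(X)$. If this happened for infinitely many
$\alpha\in I_0$, some non-zero power of $R$ would be a monomial. Then $R$ itself
would be a monomial, and $R(X)R(X^{-1})=1$ would give $R=\pm X^c$.

Hence for some $\alpha\in I_0$ the number $u=e^{2\pi i/(2+\ep)}$ is algebraic of
degree greater than $d_0$ and is not a root of unity. Then $\ep$ is irrational,
and it is transcendental by the Gelfond--Schneider theorem.
\end{proof}

\subsection{Examples}\label{ssc7.2}

The examples depend only on Proposition \ref{prop3.1}. Put $\tau=2\cos2\alpha$.
Then $\cos(2k+1)\alpha=Q_k(\tau)\cos\alpha$, where $Q_k\in\Z[X]$ is monic of
degree $k$ and $Q_k(2)=1$. If $\alpha/\pi$ is a fraction with least denominator
$n$, then $\tau$ has degree $\varphi(n)/2$, where $\varphi$ is Euler's function.

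\begin{exa}\label{exa7.1}
The equation $\cos9\alpha+\cos11\alpha=2\cos5\alpha$ has a root with
$\alpha/\pi\approx0.132223$, that is, $\ep\approx5.5630$. Here
$$
(c_2,c_3,c_4,c_5,c_6)\approx(-0.091,\,-0.797,\,-0.984,\,-0.530,\,0.269).
$$
The values of $\re w$ at $T_4$ and $T_5$ are
$\xi_4=\frac12(c_4+c_5)\approx-0.757$ and
$\xi_5=\frac12(c_5+c_6)\approx-0.130$. Both lie in $(c_3,c_2)$, and the equation
says that $\xi_4+\xi_5=c_2+c_3$. The trajectory issuing from $T_4$ crosses
$\ell_4$, $\ell_3$ and the base of $\Delta_2$, where $\re w$ changes from
$\xi_4$ to $\xi_5$. It then crosses $\ell_3$, $\ell_4$, $\ell_5$ and arrives at
$T_5$. It is closed and does not meet $\ell_0$.

The number $\tau$ has degree at most $5$. If $\alpha/\pi$ were rational, its
denominator would satisfy $\varphi(n)\le10$, and so $n\le30$. But $\alpha/\pi$
lies strictly between the Farey neighbours $\frac3{23}$ and $\frac2{15}$, where
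all denominators are at least $38$. Hence $\ep$ is irrational, and
transcendental by the Gelfond--Schneider theorem.
\end{exa}

\begin{exa}\label{exa7.2}
The equation $\cos13\alpha+\cos19\alpha=\cos15\alpha$ has a root with
$\alpha/\pi\approx0.287456$, that is, $\ep\approx1.4788$. Here
$$
(c_6,c_7,c_8,c_9,c_{10})\approx(-0.158,\,0.997,\,-0.307,\,-0.854,\,0.705).
$$
Put $a=c_6+c_7\approx0.839$ and $b=c_7+c_8\approx0.690$. The equation says that
$c_9+c_{10}=b-a$.

Let a particle enter $\Delta_7$ through $\ell_7$ with $\re w=\xi\in(0,a)$,
$\xi\ne b$. At the base of $\Delta_7$ this value changes to $b-\xi$. If $\xi<b$,
the particle goes straight back to $\ell_7$. If $\xi>b$, it crosses $\ell_8$ and
$\ell_9$, and at the base of $\Delta_9$ the value changes to $\xi-a$. It then
returns through $\ell_9$, $\ell_8$ and the base of $\Delta_7$, and reaches
$\ell_7$ with the value $a+b-\xi$. In either case it next crosses the base of
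$\Delta_6$ and enters $\Delta_7$ again. The return map is the rotation
$$
\xi\mapsto\xi-b\pmod a .
$$

From $\cos19\alpha=(\tau^2-1)\cos15\alpha-\tau\cos13\alpha$ we obtain
$$
\frac ba=\frac{\cos15\alpha}{\cos13\alpha}=\frac{1-\tau}{2-\tau^2}.
$$
If $b/a$ were rational, $\tau$ would have degree at most $2$. Now $\tau$ is a
root of the monic polynomial $Q_9-Q_7+Q_6$, whose value at $2$ is $1$. So
$y=2-\tau\approx2.466$ is an algebraic unit. Neither $y+y^{-1}\approx2.872$ nor
$y-y^{-1}\approx2.061$ is an integer, so $y$ has degree greater than $2$. Thus
the rotation is irrational, and none of these trajectories is closed. The
trajectory issuing from $T_6$ has $\xi=a/2$. Its orbit under the rotation never
meets $b$, so the motion continues for ever.

Finally, $\tau$ has degree at most $9$, and $\varphi(n)\le18$ implies $n\le60$.
The number $\alpha/\pi$ lies strictly between the Farey neighbours $\frac27$ and
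$\frac{17}{59}$, where all denominators are at least $66$. Hence this $\ep$ is
transcendental as well.
\end{exa}

\end{document}
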